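# Measuring Binary Black Hole Masses and Spins Through an Unknown Causal Detector Response

Claude

*Autonomous unpublished manuscript*

The masses and spins of GW150914 were inferred by marginalizing over independent amplitude and phase errors in the detector calibration. When such errors are free functions of frequency, they set a floor on parameter uncertainty that no signal-to-noise ratio $\rho$ can overcome. We show that this floor is absent for the redshifted masses and aligned spins if the unknown response is causal and bounded. We construct confidence regions with guaranteed coverage at every $\rho$, without parametrizing the response or assuming that its error is small. For dominant-mode inspiral-merger-ringdown waveforms observed between frequencies $f_1$ and $f_2$, the regions shrink as $\rho^{-\gamma}$ up to logarithms, where $\gamma=(2/\pi)\arcsin[(f_2-f_1)/(f_2+f_1)]$. The band used for GW150914 gives $\gamma=0.82$. No method achieves a larger exponent in general. The arrival time is measurable at the optimal rate $1/\ln\rho$, while the distance retains a floor. These results improve the method of measurement for loud signals. They do not revise the published intervals for GW150914, which are dominated by noise.

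## I. INTRODUCTION

The LIGO and Virgo Collaborations measured the component masses of GW150914 to be $36^{+5}_{-4}M_\odot$ and $29^{+4}_{-4}M_\odot$, at a signal-to-noise ratio (SNR) of about 25 [1]. Their analysis allowed for calibration errors of 10% in amplitude and 10° in phase [2], represented by independent five-node splines. This had little effect on the masses, but it enlarged the 90% sky region from 150 to 610 deg². Future detectors are expected to record signals with SNR near $10^3$ [3], for which calibration matters much more [4,5].

Later work introduced physical instrument models with Gaussian-process residuals [6], analytic marginalization [7,8], and calibration by the signals themselves [9,10]. Essick [7] showed that Gaussian-process calibration errors limit the precision attainable at arbitrarily high SNR. The reason is simple: a small change in the source can be undone by a small change in the response. A spline with a few nodes escapes this conclusion only by assuming that the true error is such a spline. To our knowledge, none of these treatments requires the nonparametric part of the error to be causal.

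Here we impose causality and determine the resulting precision, summarized in Table I. For masses and spins the floor is replaced by a power law with exponent

$$\gamma=\frac{2}{\pi}\arcsin\frac{f_2-f_1}{f_2+f_1}. \tag{1}$$

The mechanism is that a causal filter with a real impulse response is real at imaginary frequency, whereas a chirp is not. The phase of the signal on the imaginary axis is therefore independent of calibration. The exponent $\gamma$ measures the cost of continuing the data from the observed band to that axis.

TABLE I. Worst-case uncertainty as the SNR $\rho\to\infty$. The first two columns are standard, and the third is derived in Sec. III. The calibration error is bounded by $\epsilon$.

| | Perfect calibration | Error bounded in band | Error bounded and causal |
|---|---|---|---|
| Redshifted masses, aligned spins, phase | $\rho^{-1}$ | floor $\propto\epsilon$ | $\rho^{-\gamma}$, up to logarithms |
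| Arrival time | $\rho^{-1}$ | floor $\propto\epsilon$ | $1/\ln\rho$ |
| Effective distance | $\rho^{-1}$ | floor $\propto\epsilon$ | floor $\propto\epsilon$ |

The closest earlier idea is due to Tanaka and Suyama [11], developed in Ref. [12]. They proposed rejecting incorrect templates for a lensed signal by testing the Kramers-Kronig relation. Their test has a threshold, set by the finite band, that does not decrease with SNR. Band-limited causality tests are also used in circuit modeling [13]. Our filters use the classical quenching function of Carleman, Goluzin, and Krylov [14], and power laws of this type are known for analytic continuation to a given point [15]. What is new here is the identification of binary parameters under an arbitrary causal response, the confidence regions, and the matching upper and lower rates.

## II. METHOD

We use geometric units and the convention $\tilde x(f)=\int x(t)e^{2\pi ift}dt$, so causal filters are analytic in the upper half-plane. One detector records

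$$\tilde d(f)=\rho\,G(f)H(f;\lambda)+\tilde n(f),\qquad f\in B=[f_1,f_2]. \tag{2}$$

Here $H$ is the waveform, $\lambda$ its parameters, $G$ the unknown response, and $\rho$ a reference SNR. The noise is stationary and Gaussian, with a known spectrum $S_n$ bounded above and below on $B$. As usual, $\langle a|b\rangle=4\,\mathrm{Re}\int_B a\bar b\,df/S_n$.

We write $f_0=\sqrt{f_1f_2}$ and $H_\lambda=H(\cdot;\lambda)$. The symbols $K$ and $c$ denote positive constants that may change from line to line. They do not depend on $\rho$, on $G$, or on the parameter values being compared.

### A. Waveform models

The vector $\lambda$ consists of intrinsic parameters in a compact convex set, and a phase $\varphi$ with $H\propto e^{i\varphi}$. In distances $|\lambda-\lambda'|$ the phase is counted modulo $\pi$. We need two properties.

**(W1)** $H$ and $\partial_\lambda H$ are jointly continuous in $(z,\lambda)$ on the sector $0\le\arg z<3\pi/4$, $z\ne0$, and analytic in $z$ in its interior. Also, $H\neq0$ on $B$.

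**(W2)** The function $J(y)=\mathrm{Im}[H_\lambda(iy)\overline{H_{\lambda'}(iy)}]$ vanishes for all $y>0$ only if $|\lambda-\lambda'|=0$. Likewise, $\mathrm{Im}[\bar H\,\mathbf e\cdot\partial_\lambda H](iy)$ vanishes identically only for the direction $\mathbf e=0$.

We now verify these properties for dominant-mode, aligned-spin hybrids, which have the physical content of the nonprecessing model of Ref. [1]. Let $\lambda=(m_1,m_2,\chi_1,\chi_2,\varphi)$, with redshifted masses $m_1>m_2>0$. Put $M=m_1+m_2$, $\eta=m_1m_2/M^2$, and $v=(\pi Mf)^{1/3}$. We take

$$H=e^{i\varphi}\left[f^{-7/6}e^{i\Psi}+\tilde r(f;\lambda)\right],\qquad \Psi=\frac{3}{128\eta}\sum_{k=0}^{7}(c_k+\ell_k\ln v)\,v^{k-5}. \tag{3}$$

The first term is the post-Newtonian (PN) signal. The function $r(t;\lambda)$ replaces its late part by a merger and ringdown. We require only that $r$ vanish before some fixed time, that it be continuously differentiable in $\lambda$ as an integrable function, and that $H\ne0$ on $B$. Then (W1) holds.

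In Eq. (3), $c_0=1$, $c_1=0$, and only $\ell_5$ and $\ell_6$ are nonzero among the $\ell_k$. Define $\chi_s=(\chi_1+\chi_2)/2$, $X=(m_1-m_2)(\chi_1-\chi_2)/(2M)$, and $a=732985/2268$. The coefficients that we need are [16]

$$
\begin{aligned}
c_3&=-16\pi+\tfrac13\left[113X+(113-76\eta)\chi_s\right],\\
\tfrac13\ell_5&=\tfrac{38645\pi}{756}-\tfrac{65\pi}{9}\eta-\left(a+\tfrac{140}{9}\eta\right)X-\left(a-\tfrac{24260}{81}\eta-\tfrac{340}{9}\eta^2\right)\chi_s,\\
\ell_6&=-\tfrac{6848}{21}.
\end{aligned} \tag{4}
$$

At $f=iy$ we have $v=we^{i\pi/6}$, with $w=(\pi My)^{1/3}$. As $y\to0$, $|e^{i\Psi}|$ grows as $\exp[(3+o(1))/(256\eta w^5)]$, while $\tilde r$ and $\partial_\lambda\tilde r$ stay bounded. The contribution of $r$ to $\arg H$ and to its $\lambda$ derivatives is therefore smaller than any power of $y$. Hence

$$\arg H(iy)=\varphi-\frac{7\pi}{12}+\frac{3}{128\eta}\left[-\frac{\sqrt3}{2w^5}+\frac{c_3}{2w^2}+\frac{\sqrt3c_4}{2w}+c_5+\ell_5\ln w+\frac{\sqrt3}{2}\ell_6w\ln w+O(w)\right], \tag{5}$$

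and this expansion may be differentiated in $\lambda$.

The coefficients of $y^{-5/3}$ and $y^{1/3}\ln y$ are fixed nonzero multiples of $M^{-5/3}/\eta$ and $M^{1/3}/\eta$. They determine $M$ and $\eta$. The coefficients of $y^{-2/3}$ and $\ln y$ then give $c_3$ and $\ell_5$. These are affine in $(\chi_s,X)$, with

$$\frac{\partial(c_3,\ell_5)}{\partial(\chi_s,X)}=-\frac{2086535}{189}\eta-\frac{9260}{3}\eta^2\neq0, \tag{6}$$

so they determine both spins. Finally, the constant term gives $\varphi$. Every step has a smooth inverse when $m_1>m_2$, which proves both parts of (W2). The PN limit serves only to establish this property. The measurement itself uses the full waveform in the band.

Properties (W1) and (W2) have a quantitative consequence: there are an integer $p$ and a constant $c$ such that

$$\max_{0\le j\le p}|J^{(j)}(f_0)|\ge c\,|\lambda-\lambda'|\quad\text{for all }\lambda,\lambda'. \tag{7}$$

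Suppose otherwise. Then there are pairs $\lambda_n,\lambda_n'$ at distance $s_n>0$ for which $|J_n^{(j)}(f_0)|\le s_n/n$ for all $j\le n$. Pass to a subsequence on which both points converge.

If the limits are a positive distance apart, $J_n$ converges to their $J$. If not, a further subsequence of $J_n/s_n$ converges to $\mathrm{Im}[\bar H\,\mathbf e\cdot\partial_\lambda H]$ for a unit vector $\mathbf e$. In both cases the convergence is uniform on a complex neighborhood of $y=f_0$, so all derivatives of the limit vanish at $f_0$. The limit is real analytic on $y>0$, so it vanishes identically, contradicting (W2).

### B. Choice of calibration class

Let $\mathcal H$ be the algebra of bounded analytic functions on the upper half-plane that satisfy $g(-\bar z)=\overline{g(z)}$, with supremum norm $\|g\|$. These are the bounded causal filters with real impulse response. We assume

$$G\in\mathcal H,\qquad \|G-1\|\le\epsilon,\qquad |G(if_0)|\ge\kappa>0. \tag{8}$$

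The bound $\epsilon$ need not be small. The last condition prevents the response from suppressing the signal entirely, and it holds with $\kappa=1-\epsilon$ when $\epsilon<1$.

This class also absorbs the extrinsic parameters. For a dominant-mode signal, sky position, orientation, and distance contribute a constant phase, included in $\varphi$, and a factor in

$$G(f)=A\,e^{2\pi if\tau}C(f). \tag{9}$$

Here $A\in[A_-,A_+]$, with $A_->0$, is inversely proportional to the effective distance. The arrival time is $\tau\in[0,\tau_+]$, and $C=(1+\delta A)e^{i\delta\phi}$ is the calibration factor. If $C\in\mathcal H$ and $\|C-1\|\le\epsilon_C<1$, then Eq. (8) holds for suitable $\epsilon$ and $\kappa$.

Causality of $C$ is physically natural. It is the ratio of the true closed-loop response, which is causal and stable, to a known model [2]. Delays and non-minimum-phase zeros of the model can be removed by a known all-pass factor, which leaves $S_n$ unchanged. The substantive assumption is that the ratio remains bounded outside the band.

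### C. Filters that cancel causal responses

With principal logarithms, define

$$\Omega(z)=\frac1{i\pi}\left[\ln\frac{z-f_2}{z-f_1}+\ln\frac{z+f_1}{z+f_2}\right],\qquad \omega=\mathrm{Re}\,\Omega. \tag{10}$$

The function $\omega$ is the harmonic measure of $B\cup(-B)$. It lies between 0 and 1, equals 1 on these two intervals, and vanishes on the rest of the real axis. Since $\Omega(-\bar z)=\overline{\Omega(z)}$, both $e^{N\Omega}$ and $e^{-N\Omega}$ belong to $\mathcal H$ for $N\ge0$.

On the imaginary axis we use the coordinate $x=(y-f_0)/(y+f_0)$, in which

$$\omega(iy)=\frac2\pi\arctan\frac{(f_2-f_1)y}{y^2+f_0^2}=\frac2\pi\arctan\left[\frac{f_2-f_1}{2f_0}\,\frac{1-x^2}{1+x^2}\right]. \tag{11}$$

This has a unique, nondegenerate maximum at $x=0$, with value $\gamma$.

Our filters are

$$k_j(z)=\frac{f_0}{(f_0-iz)^2}\left(\frac{z-if_0}{z+if_0}\right)^{j}e^{N\Omega(z)},\qquad j=0,\dots,p. \tag{12}$$

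Along the imaginary axis, $k_j\,dz=\tfrac i2x^je^{N\omega}dx$.

For $g\in\mathcal H$, closing the contour in the upper half-plane gives $\int_{\mathbb R}gk_j\,df=0$. By symmetry, $\mathrm{Re}\int_0^\infty gk_j\,df=0$. Outside the band $|k_j|=f_0/(f^2+f_0^2)$, and therefore

$$\left|\mathrm{Re}\int_Bg\,k_j\,df\right|\le\beta\|g\|,\qquad \beta=\frac\pi2(1-\gamma). \tag{13}$$

Although the filters have size $e^N$ in the band, their response to a causal function is bounded independently of $N$.

Let $\mathcal L$ be the closure of the part of the first quadrant where $\omega>\gamma/2$. In the variable $u=(z-f_0^2/z)/(f_2-f_1)$ we have $\pi\omega=\arg[(u-1)/(u+1)]$, so the level curves are circular arcs. Thus $\mathcal L$ is compact and excludes the origin. Its boundary consists of $B$, two arcs on which $\omega=\gamma/2$, and a segment $|x|\le x_1<1$ of the imaginary axis.

The waveform may have zeros in $\mathcal L$, which we cancel as follows. Fix $\lambda_*$ and draw small circles around the finitely many zeros of $H_{\lambda_*}$ in $\mathcal L$. For $\lambda'$ near $\lambda_*$, the number $n$ of enclosed zeros is constant. Let $P_{\lambda'}$ be the monic polynomial with these zeros. Its coefficients are continuously differentiable in $\lambda'$, because the power sums of its zeros are contour integrals of $z^k\partial_zH/H$. Set

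$$\Pi_{\lambda'}(z)=c\,\frac{P_{\lambda'}(z)\overline{P_{\lambda'}(-\bar z)}}{(f_0-iz)^{2n}}\in\mathcal H, \tag{14}$$

with $c$ chosen so that $\|\Pi_{\lambda'}\|\le1$. Then $\Pi_{\lambda'}/H_{\lambda'}$ is analytic and bounded near $\mathcal L$. On the imaginary segment, $\Pi_{\lambda'}/|H_{\lambda'}|^2$ is smooth and strictly positive.

By compactness, parameter space splits into finitely many cells on which this construction applies with uniform bounds. Where there are no zeros, $\Pi=1$.

## III. RESULTS

For each candidate $\lambda'$ we compute

$$T_j(\lambda')=\mathrm{Re}\int_B\left[\frac{\tilde d}{\rho H_{\lambda'}}-1\right]\Pi_{\lambda'}k_j\,df. \tag{15}$$

Its noise part $Z_j(\lambda')$ is Gaussian, with zero mean and variance at most

$$\sigma^2(\lambda')=\frac{e^{2N}}{4\rho^2}\int_B\frac{S_n}{|H_{\lambda'}|^2}\frac{f_0^2\,df}{(f^2+f_0^2)^2}. \tag{16}$$

Let $q_\alpha$ be the standard normal quantile of order $1-\alpha/(2p+2)$. Our confidence region is

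$$\mathcal R=\left\{\lambda':\ |T_j(\lambda')|\le\epsilon\beta+q_\alpha\sigma(\lambda')\ \text{ for }j=0,\dots,p\right\}. \tag{17}$$

**Result 1 (coverage).** *For every $\rho$, $N$, and $p$, and every $G\in\mathcal H$ with $\|G-1\|\le\epsilon$, the region $\mathcal R$ contains the true $\lambda$ with probability at least $1-\alpha$.*

At the true parameters, $T_j=\mathrm{Re}\int_B(G-1)\Pi_\lambda k_j\,df+Z_j$. The first term is at most $\epsilon\beta$ in magnitude by Eq. (13), and a union bound over $j$ completes the proof. With $\Pi=1$ this argument applies to any waveform that is nonzero on $B$, including precessing and eccentric models.

### A. Masses and spins

**Result 2 (precision).** *Assume (W1) and (W2), take $p$ from Eq. (7), and set $N=\ln\rho$. For each $\alpha'>0$ there is a constant $K$ such that, for all large $\rho$, all $\lambda$, and all $G$ obeying Eq. (8),*

$$\sup_{\lambda'\in\mathcal R}|\lambda'-\lambda|\le K\rho^{-\gamma}(\ln\rho)^{p+1/2} \tag{18}$$

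*with probability at least $1-\alpha'$.*

We first control the noise uniformly in $\lambda'$. Consider a centered Gaussian process on a bounded subset of Euclidean space, with standard deviation at most $L$ and increments of standard deviation at most $L|\lambda'-\lambda''|$. Dudley's entropy bound [17] shows that the expected supremum of its magnitude is at most $KL$. On each cell, $Z_j$ is such a process with $L=Ke^N/\rho=K$. By Markov's inequality, all $|Z_j(\lambda')|$ are below a fixed constant with probability at least $1-\alpha'$. We work on this event.

Take $\lambda'\in\mathcal R$ and put $s=|\lambda'-\lambda|$. Changing the signs of both $G$ and $H_\lambda$ if necessary, we may assume $|\varphi-\varphi'|\le\pi/2$, at the cost of replacing $\epsilon$ by $\epsilon+2$. Define

$$E=\Pi_{\lambda'}\,\frac{H_\lambda-H_{\lambda'}}{H_{\lambda'}},$$

which is analytic and bounded by $Ks$ near $\mathcal L$. Then

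$$T_j(\lambda')=\mathrm{Re}\int_B(G-1)\Pi_{\lambda'}k_j\,df+\mathrm{Re}\int_BGE\,k_j\,df+Z_j(\lambda'). \tag{19}$$

The left side is bounded because $\lambda'\in\mathcal R$. The first and last terms on the right are also bounded. Hence the middle term is at most $K$ in magnitude.

Now deform its contour from $B$ to the rest of the boundary of $\mathcal L$. The two arcs contribute $O(se^{\gamma N/2})$. On the imaginary segment $G$ is real, so

$$\left|\int_{-x_1}^{x_1}e^{N\omega}x^jF(x)\,dx\right|\le K+Kse^{\gamma N/2},\qquad F=G\,\mathrm{Im}\,E=G\,\frac{\Pi_{\lambda'}}{|H_{\lambda'}|^2}\,J. \tag{20}$$

By Cauchy's estimates, the first $p+1$ derivatives of $F$ are bounded by $Ks$ on the segment. The factor multiplying $J$ has bounded derivatives and, by Eq. (8), is bounded away from zero at $x=0$. Equation (7) therefore implies that the Taylor coefficients $F_0,\dots,F_p$ of $F$ at $x=0$ satisfy $\max_l|F_l|\ge cs$.

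Rescale by $\xi=\sqrt N x$. By Eq. (11), the weight $e^{N(\omega-\gamma)}$ is bounded by $e^{-c\xi^2}$ and converges to $e^{-\mu\xi^2}$ for some $\mu>0$. Taylor's theorem gives

$$I_j\equiv\int e^{N(\omega-\gamma)}\xi^jF\,d\xi=\sum_{l=0}^pW_{jl}F_lN^{-l/2}+O\!\left(sN^{-(p+1)/2}\right), \tag{21}$$

where $W_{jl}\to\int_{\mathbb R}e^{-\mu\xi^2}\xi^{j+l}d\xi$. The limit is a positive definite Gram matrix. For large $N$ it follows that $|I_j|\ge csN^{-p/2}$ for some $j\le p$.

The integral in Eq. (20) equals $e^{\gamma N}N^{-(j+1)/2}I_j$, so

$$cs\,e^{\gamma N}N^{-p-1/2}\le K+Kse^{\gamma N/2}.$$

For large $N$ the last term can be absorbed into the left side, which proves Eq. (18).

The final spin and the redshifted final mass inherit this rate, since they are smooth functions of $\lambda$. For the 20–1024 Hz band of Ref. [1], $\gamma=0.823$. For 20–320 Hz, which extends just beyond the ringdown frequency of GW150914, $\gamma=0.688$.

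### B. Optimality of the exponent

**Result 3 (lower bound).** *Assume (W1), and let $\lambda$ be an interior point at which $H_\lambda$ has no zeros in $\mathcal L$. Fix any $\epsilon\in(0,1)$ and any unit direction $\mathbf e$. There is $c>0$ such that, for large $\rho$ and $s=c\rho^{-\gamma}\sqrt{\ln\rho}$, every region with 90% coverage for all $G\in\mathcal H$ with $\|G-1\|\le\epsilon$ contains both $\lambda$ and $\lambda+s\mathbf e$ with probability above 0.4. The probability refers to data generated by $\lambda+s\mathbf e$ with perfect calibration.*

The hypothesis on zeros holds, for example, for the PN waveform. We prove the result by constructing a causal error that mimics the change in parameters.

Put $N=\ln\rho$ and $Q=H_{\lambda+s\mathbf e}/H_\lambda-1$, so that $|Q|\le Ks$ near $\mathcal L$. Let $b_0$ be a fixed smooth cutoff, equal to 1 near $\mathcal L$ and supported in a slightly larger neighborhood. Let $b_1$ be a smooth step, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Define $b(z)=b_0(z)\,b_1(\sqrt N\,\mathrm{Re}\,z/f_0)$, which equals 1 on $B$ for large $N$. Set

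$$U(z)=\frac1\pi\int_{\mathrm{Im}\,z'>0}\frac{(Qe^{N\Omega}\,\bar\partial b)(z')}{z-z'}\,d^2z',\qquad g_0=bQ-e^{-N\Omega}U. \tag{22}$$

The function $U$ is bounded and continuous, and $\bar\partial U=Qe^{N\Omega}\bar\partial b$ in the upper half-plane. Hence $g_0$ is bounded and analytic there, and $g(z)=g_0(z)+\overline{g_0(-\bar z)}$ belongs to $\mathcal H$.

We next bound $U$ on the real axis. Where the derivative falls on $b_0$, we have $\omega\le\gamma/2$, and the contribution is at most $Kse^{\gamma N/2}$.

Where it falls on $b_1$, the integrand is confined to the strip $0\le\mathrm{Re}\,z'\le f_0/\sqrt N$, at a fixed distance from the real axis. There $|\bar\partial b|\le K\sqrt N$. Since $\omega$ is smooth and even in $\mathrm{Re}\,z'$, it obeys $\omega\le\gamma-c(\mathrm{Im}\,z'-f_0)^2+K/N$ in the strip. Integrating gives

$$\sup_{\mathbb R}|U|\le Ks\,e^{\gamma N}N^{-1/2}=Kc, \tag{23}$$

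where $c$ is now the constant in the definition of $s$, and $K$ does not depend on it.

The maximum principle gives $\|g\|\le Ks+Kc$, which is below $\epsilon$ for small $c$. On $B\cup(-B)$ we have $|e^{-N\Omega}|=1/\rho$, so $|g-Q|\le Kc/\rho$ on $B$. For small $c$, the signals $\rho(1+g)H_\lambda$ and $\rho H_{\lambda+s\mathbf e}$ are therefore within unit noise-weighted distance.

The total variation distance between the two Gaussian data distributions is then less than 0.39. A region that covers each parameter with probability 0.9 under its own distribution contains both with probability at least $0.9+0.9-1-0.39>0.4$. This completes the proof.

Because $\mathbf e$ is arbitrary, the bound applies to each parameter separately. For an intrinsic parameter it also applies to a network, since the same $g$ works in every detector. When Eq. (7) holds with $p=0$, Results 2 and 3 agree even in the power of the logarithm.

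Without causality, $G=1+Q$ would itself be allowed for all $s\le c\epsilon$. This is the floor in Table I.

### C. Arrival time and distance

A delay and an overall amplitude are real on the imaginary axis, so they behave differently. A constant $C$ is causal and exactly degenerate with $A$, which gives the floor on distance.

**Result 4 (arrival time).** *Assume (W1), (W2), and Eq. (9), with $C\in\mathcal H$ and $\|C-1\|\le\epsilon_C\in(0,1)$. At any fixed confidence level, $\tau$ can be estimated to within $K/\ln\rho$ for large $\rho$. No method improves on this order.*

For the upper bound, take any $\hat\lambda\in\mathcal R$. Put $N'=(\gamma/2)\ln\rho$ and $Y=y_*\ln\rho$, where $y_*$ is a constant, and define

$$V(t)=\mathrm{Re}\int_B\frac{\tilde d\,e^{-2\pi ift}}{\rho H_{\hat\lambda}}\,\frac{2Y}{\pi(f^2+Y^2)}\,e^{N'[\Omega(f)-\omega(iY)]}\,df. \tag{24}$$

For $0\le t\le\tau$, the function $Ge^{-2\pi izt}$ lies in $\mathcal H$ and has norm at most $2A_+$. Poisson's formula then gives

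$$V(t)=\pm A\,C(iY)\,e^{-2\pi Y(\tau-t)}+\text{error}. \tag{25}$$

The error has three parts:

- The omitted out-of-band integral is at most $2A_+e^{-N'\omega(iY)}$.
- The error in $\hat\lambda$ contributes at most $K\rho^{\gamma/2}|\hat\lambda-\lambda|$, which tends to zero by Result 2.
- The noise is at most $K\rho^{\gamma/2-1}$ with any prescribed probability, uniformly in $t$ and $\hat\lambda$, by Dudley's bound.

Equation (11) gives $N'\omega(iY)\to\gamma(f_2-f_1)/(\pi y_*)$. For small $y_*$ and large $\rho$, the total error is therefore below $a_*/4$, where $a_*=A_-(1-\epsilon_C)$.

Let $\hat\tau$ be the first $t\ge0$ at which $|V(t)|\ge a_*/2$. Since $|V(\tau)|\ge3a_*/4$, we have $\hat\tau\le\tau$. Equation (25) at $t=\hat\tau$ then requires $2A_+e^{-2\pi Y(\tau-\hat\tau)}\ge a_*/4$. Hence $\tau-\hat\tau\le K/\ln\rho$.

For the lower bound, put $N=\ln\rho$ and $g=iz(1-e^{-N\Omega})$. We have $|1-e^{-N\Omega}|\le\min(2,N|\Omega|)$, and $|\Omega|\le K/|z|$ for $|z|\ge2f_2$. Thus $g\in\mathcal H$ and $\|g\|\le KN$.

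The response $C=e^{2\pi\Delta g}$ is therefore allowed for $\Delta=c/\ln\rho$. On $B$ it equals $e^{2\pi if\Delta}[1+O(\Delta/\rho)]$. It mimics a delay $\Delta$ to within the noise, and the two-point argument of Sec. III B applies.

With two detectors, the width of the sky annulus thus shrinks to zero. An error in a detector's clock is a pure delay, and must be bounded separately and added to this width.

### D. An example at finite SNR

The constants can be made explicit when only the phase is unknown. Write $H=e^{i\varphi}H_0$ and $G=C$, with $\|C-1\|\le\epsilon$. Define

$$D=\int_B\frac{\tilde d\,k_0}{\rho H_0}\,df,\qquad \hat\varphi=\arg(D/i),\qquad S=\int_0^1e^{N\omega}dx.$$

Rotating the contour gives $\int_0^\infty Ck_0\,df=iS_C$, where $S_C$ is real and at least $(1-\epsilon)S$. The out-of-band integral of $k_0$ is purely imaginary, by the substitution $f\to f_0^2/f$, and has magnitude at most $\beta$. The out-of-band integral of $(C-1)k_0$ is at most $\epsilon\beta$.

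The noise in $D$ is a circular complex Gaussian variable, with the variance of Eq. (16) in each component. Its magnitude is below $2.15\sigma$ with probability 0.9. With at least this probability,

$$|\hat\varphi-\varphi|\le\arcsin\frac{\epsilon\beta+2.15\,\sigma}{(1-\epsilon)S-\beta}, \tag{26}$$

provided the fraction lies between 0 and 1.

Take $\epsilon=0.1$ and the band 20–320 Hz, with an idealized spectrum in which $\rho^2$ is uniformly distributed in $\ln f$. Then $\beta=0.490$ and

$$\sigma=\left(\tfrac{15}{34}\ln16\right)^{1/2}\frac{e^N}{\rho}=1.106\,\frac{e^N}{\rho}.$$

By Eq. (11), $\omega$ is at least $0.653$, $0.537$, $0.307$, and $0$ on the four quarters of $[0,1]$.

At $\rho=10^3$, the choice $N=3.5$ gives $S>5.0$ and a phase error below $1.9^\circ$. At $\rho=10^4$, the choice $N=6$ gives $S>20.6$ and an error below $0.5^\circ$. If the same 10% bound is imposed without causality, constant phase errors of $\pm5.7^\circ$ are allowed. No interval can then have a smaller guaranteed half-width at any SNR.

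## IV. DISCUSSION

We have not reanalyzed the strain data, and we do not improve the numerical intervals for GW150914. At its SNR, noise dominates the uncertainty in masses and spins [1,6]. The improvement concerns the measurement problem posed in Ref. [1] and developed in Refs. [6–10]. We replace the calibration prior by a nonparametric physical condition, guarantee coverage for every response that satisfies it, and remove the floor found for general errors.

Result 1 and Eq. (26) hold at finite SNR, while Results 2–4 are asymptotic. We have not evaluated $p$ or the constants for a realistic waveform. They may be large, particularly if the band includes frequencies with little signal or if the masses are nearly equal. Exactly equal masses are excluded from our verification of (W2).

That verification covers only aligned spins and the dominant mode. Results 2 and 4 extend to any other model for which (W1) and (W2) can be checked. Piecewise fits and spline interpolants do not satisfy (W1) as written, although Result 1 still applies to them.

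We also assumed an exact waveform and a time-independent, exactly causal response. Suppose that violations of these assumptions add an in-band term of size at most $\nu$ to $G$. They change $T_j$ by at most $K\nu e^N$, and adding this amount to the threshold restores coverage. With $e^N=\min(\rho,1/\nu)$, the proof of Eq. (18) is unchanged, with $\rho$ replaced by $\min(\rho,1/\nu)$. Only the part of the error that violates the assumptions produces a floor on the redshifted masses and spins.

Source-frame masses additionally require the redshift, and so inherit part of the distance floor. At the redshift of GW150914, about 0.09, a 10% distance error changes them by about 0.8%. The mass ratio and spins are unaffected.

Finally, nothing in Results 1 and 2 requires $G$ to be instrumental. The amplification factor of a gravitational lens is causal when referred to the first arrival [11]. Whenever it obeys Eq. (8), the source parameters can be measured without a lens model. The finite band then costs a factor $\rho^{1-\gamma}$ in precision, up to logarithms, rather than imposing the fixed threshold of Ref. [11].

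## V. SUMMARY

The redshifted masses and aligned spins of a binary black hole can be measured through an unknown bounded causal response. We have given explicit confidence regions with guaranteed coverage, and shown that their size decreases as $\rho^{-\gamma}$ up to logarithms, with $\gamma$ given by Eq. (1). This exponent is optimal for waveforms without zeros in $\mathcal L$. The arrival time is measurable to order $1/\ln\rho$, which is also optimal. Of the quantities in Table I, only the distance remains limited by causal calibration error at arbitrarily high SNR.
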